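\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\ii}{{\rm i}}
\newcommand{\CT}{{\cal T}}
\newcommand{\CH}{{\cal H}}
\newcommand{\CS}{{\cal S}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\sM}{{\sf M}}
\newcommand{\sN}{{\sf N}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Unitary representations of the gl(1$|$2) generalized model
and Hubbard wave functions}

\vspace{10mm}
{\large\bf Abstract}
\end{center}

\begin{quote}
We show that the gl(1$|$2) generalized model exists for arbitrary
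functional parameters, and we determine the holomorphic parameters for
which it is unitary. In the repulsive case the ratio of the first two
parameters may be any Schur function. This includes the function
$\exp(\ii L\arcsin\la)$, which produces the Lieb-Wu equations. The
corresponding representation is a homogeneous chain of $L$ sites, and a
linear map acting on each site separately turns its Bethe vectors into
the Bethe wave functions of the Hubbard model. This answers two
questions raised by G\"ohmann.
\\[2ex]
{\it PACS: 02.30.Ik, 71.10.Fd}
\end{quote}

\section{Introduction}
The algebraic Bethe ansatz uses very little of the model it solves. It
needs the Yang-Baxter algebra and a pseudo vacuum, whose eigenvalues
enter as free functions. This is the idea of the generalized model. For
the XXX and XXZ $R$-matrices Korepin and Tarasov
\cite{Korepin,Tarasov} showed that arbitrary functions do occur in
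representations. Kulish and Reshetikhin \cite{KuRe} extended the Bethe
ansatz for the generalized model to gl(n).

G\"ohmann \cite{Go} solved the gl(1$|$2) generalized model. He noticed
that, for a special choice of its parameters, the Bethe ansatz equations
become the Lieb-Wu equations \cite{LiWu} of the Hubbard model. He asked
whether representations with arbitrary parameters exist, in particular
with the Lieb-Wu parameters. He also asked whether the agreement of the
equations is more than an accident.

Since then the solution has been extended to the other gradings
\cite{GoSe} and to gl(m$|$n) \cite{BeRa}, and scalar products and norms
have been calculated \cite{HLPRS}. These works take a representation as
given. Their scalar products are bilinear pairings, which need not be
positive. Highest weight modules exist when the parameters are formal
series in $1+\la^{-1}\CC[[\la^{-1}]]$ \cite{Zhang}, but the Lieb-Wu
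parameters are not of this kind. The Hubbard model itself has been
treated by means of Shastry's $R$-matrix \cite{Shastry,MaRa}, which
belongs to the centrally extended su(2$|$2) \cite{Beisert}. To our
knowledge the two questions have remained open.

This work contains three results.
\begin{enumerate}
\item[(i)]
A representation exists for any three functions (theorem
\ref{th:exist}). This part is elementary.
\item[(ii)]
We find necessary and sufficient conditions for the existence of a
\emph{unitary} representation, for both real forms with compact spin
symmetry (theorem \ref{th:unit}). The parameters may have branch cuts
and essential singularities.
\item[(iii)]
The Bethe wave functions of the Hubbard model are images of gl(1$|$2)
Bethe vectors under a product of one-site maps. On the principal branch
of $k=\arcsin\la$ the representation can be chosen unitary precisely if
$U>0$ (theorem \ref{th:hub}).
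\end{enumerate}

Point (ii) has several precursors. The star representations of the Lie
superalgebra go back to \cite{SNR}. The pattern of zeros that appears in
the spin sector is, for rational parameters, the pattern of Tadi\'c's
classification of unitary representations of $p$-adic general linear
groups \cite{Tadic}, and we do not claim it as new. A positive form
defined by an $R$-matrix on pairs of vector representations was used by
Mukhin, Tarasov and Varchenko \cite{MTV}. Approximating a monodromy
matrix by products of elementary factors is, in the classical setting,
an idea of Potapov \cite{Potapov}.

Section 2 contains the definitions, theorem \ref{th:exist} and the
statement of theorem \ref{th:unit}. The conditions of theorem
\ref{th:unit} are shown to be necessary in section 3 and sufficient in
section 4. Section 5 deals with the Hubbard model, and section 6 with
the limits of our results. Two calculations are deferred to appendices.

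\section{The gl(1$|$2) generalized model}
We keep the conventions of \cite{Go}. Let $V$ have the orthonormal basis
$e_1,e_2,e_3$ with parities $p(1)=0$, $p(2)=p(3)=1$. Tensor factors are
interchanged by the graded permutation $P$. For $c\ne0$ let
\begin{equation}
 \check R(\la)=a(\la)P+b(\la),\qquad
 a(\la)=\frac{\la}{\la+\ii c},\qquad b(\la)=\frac{\ii c}{\la+\ii c}.
\end{equation}
A representation over a set $X\subset\CC$ consists of a graded space
$\CH$ and even operators $\CT(\la)$ on $V\otimes\CH$, $\la\in X$, with
\begin{equation}\label{rtt}
 (\la-\mu+\ii cP)\,\CT_1(\la)\CT_2(\mu)
 =\CT_2(\mu)\CT_1(\la)\,(\la-\mu+\ii cP).
\end{equation}
Matrix elements are defined by
$\CT(e_\be\otimes\Phi)=\sum_\al e_\al\otimes\CT^\al_\be\Phi$. Then
$\CT_1\CT_2$ is the super tensor product of \cite{Go}, and (\ref{rtt})
is equivalent to
\begin{multline}\label{comp}
 (\la-\mu)[\CT^\al_\be(\la),\CT^\gamma_\delta(\mu)]_\pm
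 =\ii c\,(-1)^{p(\al)p(\be)+p(\al)p(\gamma)+p(\be)p(\gamma)}\\
 \times\bigl(\CT^\gamma_\be(\mu)\CT^\al_\delta(\la)
 -\CT^\gamma_\be(\la)\CT^\al_\delta(\mu)\bigr).
\end{multline}
We require an even vector $\Om\ne0$ on which $\CT$ acts triangularly,
\begin{equation}\label{vac}
 \CT^\al_\al(\la)\Om=a_\al(\la)\Om,\qquad
 \CT^\al_\be(\la)\Om=0\quad\text{for }\al>\be .
\end{equation}
The functions $a_\al$ are the parameters. The Bethe ansatz equations
involve the ratios
\begin{equation}
 r_1(\la)=\frac{a_1(\la)}{a_2(\la)},\qquad
 r_2(v)=\frac{a_2(v+\ii c/2)}{a_3(v+\ii c/2)} .
\end{equation}
We write $\CT=\bigl(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\bigr)$,
where $D$ is a $2\times2$ block with spin indices $a,b=1,2$.

A representation may be multiplied by a scalar function or by a constant
diagonal matrix. Two representations have a product $\CT'\CT''$ on the
graded tensor product of their spaces, and the parameters multiply.

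\begin{theorem}\label{th:exist}
Any three functions $a_1,a_2,a_3$ on any set $X\subset\CC$ are the
parameters of a representation. If $a_2=a_3$, it can be chosen such that
$D^1_2(\la)\Om=0$.
\end{theorem}
\begin{proof}
The matrix $\la+\ii cK$ solves (\ref{comp}) if
\begin{equation}\label{gl}
 [K^\al_\be,K^\gamma_\delta]_\pm
 =(-1)^{p(\al)p(\be)+p(\al)p(\gamma)+p(\be)p(\gamma)}
 (\delta^\al_\delta K^\gamma_\be-\delta^\gamma_\be K^\al_\delta).
\end{equation}
These are the relations of gl(1$|$2). Its irreducible highest weight
modules realize any three monic linear parameters, with $K^2_3\Om=0$ if
the last two coincide. Products realize any three monic polynomials of
equal degree.

For each finite $S\subset X$ choose monic polynomials of degree $|S|$
that agree with the $a_\al$ on $S$, and let $\CH_S$ realize them. Take
the direct product of all $\CH_S$, modulo the families that vanish for
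all $S$ containing some fixed finite set. The operators act
componentwise and obey (\ref{rtt}). The class of $(\Om_S)$ is non-zero
and obeys (\ref{vac}). The same argument gives the last claim.
\end{proof}

This construction provides no scalar product. To define unitarity, let
$c$ be real and set
\begin{equation}
 \la^*=\bar\la+\ii c,\qquad J={\rm diag}(1,\ep,\ep),\qquad \ep=\pm1 .
\end{equation}
Let $X=X^*$ be open and dense in $\CC$, and let the $a_\al$ be
holomorphic and without zeros on $X$. We call a representation
\emph{unitary of type $\ep$} if the following conditions hold.
\begin{enumerate}
\item[(U1)]
$\CH$ has a positive definite scalar product, its even and odd parts are
orthogonal, and $\|\Om\|=1$. The $\CT^\al_\be(\la)$ have adjoints on
$\CH$ and holomorphic matrix elements. ($\CH$ need not be complete.)
\item[(U2)]
The matrix $\hat\CT(\la)=J\,\CT(\la^*)^\dagger J$ acts triangularly on
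$\Om$, and
\begin{equation}\label{unit}
 \hat\CT(\la)\CT(\la)=\CT(\la)\hat\CT(\la)=\rho(\la),\qquad
 \rho(\la)=a_1(\la)\overline{a_1(\la^*)} .
\end{equation}
\end{enumerate}
Thus $\CT$ is $J$-unitary, up to a scalar, on a horizontal line. The
position of the line only fixes the origin of $\la$. The triangularity
of $\hat\CT$ says that $\langle\Om|$ is the usual dual pseudo vacuum.
Unitarity is preserved by products, by holomorphic scalar factors
without zeros, and by unitary diagonal matrices. The substitution
$\la\to-\la$ reverses the sign of $c$, so we assume $c>0$ until section
5. We call $\ep=-1$ the repulsive and $\ep=1$ the attractive type.

Let $\CC_+$ be the open upper half plane. The \emph{Schur class} $\CS$
consists of the functions $s$, meromorphic on $\CC\setminus\RR$, with
\begin{equation}
 |s|\le1\ \text{ on }\CC_+,\qquad s(\la)\overline{s(\bar\la)}=1 .
\end{equation}
Let $\CS_m\subset\CS$ consist of those that are meromorphic on $\CC$.
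We use the following standard facts \cite{Garnett,deBranges}. Every
$s\in\CS_m$ is a product
\begin{equation}\label{blaschke}
 s(\la)=\kappa\, e^{\ii\tau\la}\prod_j\kappa_j\theta_{\xi_j,y_j}(\la),
 \qquad
 \theta_{\xi,y}(\la)=\frac{\la-\xi-\ii cy}{\la-\xi+\ii cy},
\end{equation}
with phases $\kappa,\kappa_j$, real $\xi_j$, $y_j>0$ and $\tau\ge0$. The
product converges locally uniformly away from the poles, and
$\limsup_{y\to\infty}y^{-1}\ln|s(\ii y)|=-\tau$.

We call $y$ the \emph{height} of a zero $\xi+\ii cy$. For
$q=1,2,\dots$, a \emph{$q$-pair} consists of two zeros with the same
real part and with heights $q/2\pm\eta$, $0<\eta<1/2$. Let $\CS_*$ be
the set of $s\in\CS_m$ whose zeros, counted with multiplicity, can be
divided into single zeros with heights in $\frac12\mathbb Z$ and
$q$-pairs. A function given on a dense set is said to belong to one of
these classes if it extends to a member of the class.

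\begin{theorem}\label{th:unit}
{\rm(a)} A unitary representation of type $\ep=-1$ with parameters
$a_1,a_2,a_3$ exists if and only if $r_1\in\CS$ and $r_2\in\CS_*$.

{\rm(b)} One of type $\ep=1$ exists if and only if $s=1/r_1\in\CS_m$,
$r_2\in\CS_*$, the function $h(v)=s(v+\ii c/2)/r_2(v)$ satisfies
$|h|\le1$ on $\CC_+$, and $h(v)s(v-\ii c/2)$ has no poles in $\CC_+$.

In both cases the subrepresentation generated from $\Om$ by $\CT$ and
$\hat\CT$ is unique up to isometry.
\end{theorem}

For $a_2=a_3$ the repulsive type admits every Schur function. The
attractive type admits exactly the meromorphic ones whose zeros of
height less than $1/2$ can all be placed in disjoint $1$-pairs.

\section{Restrictions on the parameters}
Following \cite{KuRe}, let $\CH_0$ be the space of all $\Phi$ with
$A(\la)\Phi=a_1(\la)\Phi$ and $C(\la)\Phi=0$ for all $\la$. It is
invariant under $D(\la)$ \cite[lemma 1]{Go}.

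We shall use fusion \cite{KRS}. Let $W\subset V^{\otimes n}$ be the
space of graded symmetric tensors, and set
\begin{equation}
 \CT_W(v)=\CT_1(\la_1)\cdots\CT_n(\la_n),\qquad
 \la_j=v+\ii c\bigl(j-\tfrac{n+1}2\bigr).
\end{equation}
This is defined for $v$ in a dense open set. It preserves $W\otimes\CH$
by (\ref{rtt}) at $\la-\mu=-\ii c$. Adjoin a copy $V_0$ of $V$ and let
$\Sigma=\sum_jP_{0j}$. On $V_0\otimes W$ we have $P_{0i}P_{0j}=P_{0j}$
for $i\ne j$, and induction gives
\[
 (\la_1-\xi+\ii cP_{01})\cdots(\la_n-\xi+\ii cP_{0n})
 =(\la_1-\xi+\ii c\Sigma)\prod_{j=2}^n(\la_j-\xi).
\]
Hence, for generic $\xi\in X$, on $V_0\otimes W\otimes\CH$,
\begin{equation}\label{fused}
 (\la_1-\xi+\ii c\Sigma)\,\CT_W(v)\CT_0(\xi)
 =\CT_0(\xi)\CT_W(v)\,(\la_1-\xi+\ii c\Sigma).
\end{equation}
Define $E_\be$ by $\Sigma(e_1\otimes w)=\sum_\be e_\be\otimes E_\be w$.
Then $E_1$ counts the factors $e_1$, and $E_\be$ replaces a factor
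$e_\be$ by $e_1$. For an operator $Y$ on $W$ we abbreviate
\[
 (x'|Y|x)=\langle\CT_W(v')x',Y\CT_W(v)x\rangle,\qquad
 t=\frac{v-\overline{v'}}{\ii c}.
\]
Scalar products are antilinear in the first argument.

\begin{lemma}\label{le:key}
Let $Y$ be even and commute with $E_1$. Let $x,x'\in W\otimes\CH_0$ be
eigenvectors of $E_1$ with eigenvalue $m$. Then
\begin{multline}\label{key}
 \Bigl(x'\Big|E_1(E_1-n+t)Y+\ep\sum_{\be>1}E_\be^\dagger YE_\be\Big|x\Bigr)\\
 =m(m-n+t)(x'|Y|x)+\ep\sum_{\be>1}(E_\be x'|Y|E_\be x).
\end{multline}
\end{lemma}
\begin{proof}
Apply (\ref{fused}) to $e_1\otimes x$. On the left $\CT_0(\xi)$ becomes
$a_1(\xi)$. Do the same with $v',\xi^*,x'$ in place of $v,\xi,x$, and
pair the two equations through $J\otimes Y$. On the right $\CT_0$
commutes with $Y$, and
$\CT_0(\xi^*)^\dagger J\CT_0(\xi)=\rho(\xi)J$. So $\rho(\xi)$ cancels
from both sides. The components along $e_\be$, $\be>1$, give $c^2$ times
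the two terms with $\ep$ in (\ref{key}). The components along $e_1$
contain the factor
\[
 (\overline{\la_1'}-\xi+\ii c-\ii cE_1)(\la_1-\xi+\ii cE_1)
 ={\rm const}+c^2E_1(E_1-n+t),
\]
and the constant is the same on both sides.
\end{proof}

The proof uses only (\ref{rtt}), (\ref{vac}) and $\hat\CT\CT=\rho$, read
as an identity of sesquilinear forms. It therefore also applies to a
two-dimensional even space $V$ with $J=1$, $\ep=1$. We refer to this as
the gl(2) case.

\begin{corollary}\label{co:pick}
$r_1^{-\ep}\in\CS$. Moreover, $D(\ii c/2-\la)$, acting on $\CH_0$,
satisfies the assumptions of the gl(2) case.
\end{corollary}
\begin{proof}
Take $n=1$, $m=0$ and let $Y$ project onto $e_1$. For
$x,x'\in\CC^2\otimes\CH_0$ we obtain
\begin{equation}\label{pick}
 \ep\,\frac{\la-\bar\mu}{\ii c}\langle B(\mu)x',B(\la)x\rangle
 +\langle D(\mu)x',D(\la)x\rangle
 =a_1(\la)\overline{a_1(\mu)}\langle x',x\rangle .
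\end{equation}
Put $x=x'=e_2\otimes\Om$ and $s=r_1^{-\ep}$. Then (\ref{pick}) shows
that $\ii(1-s(\la)\overline{s(\mu)})/(\la-\bar\mu)$ is a positive
semidefinite kernel on $X\cap\CC_+$. By Pick's theorem \cite{Garnett},
$s$ extends to a holomorphic function on $\CC_+$ bounded by $1$. The
choice $\mu=\bar\la$ gives $s(\la)\overline{s(\bar\la)}=1$.

For general $x,x'$ the same choice gives
$D(\bar\la)^\dagger D(\la)=a_2(\la)\overline{a_2(\bar\la)}$ as forms on
$\CC^2\otimes\CH_0$. The block $D$ obeys the ungraded relation
(\ref{rtt}) with $-c$ in place of $c$. The substitution
$\la\to\ii c/2-\la$ restores the sign of $c$ and turns complex
conjugation into $\la\to\la^*$.
\end{proof}

Now let $\ep=1$ and $v=v'\in\CC_+$, so that $t=2\,{\rm Im}\,v/c>0$. Let
$w_0,w_1,\dots$ be the normalized symmetrizations of
$e_{\al_1}\otimes\dots\otimes e_{\al_n}$, $\al_1\le\dots\le\al_n$, in
lexicographic order. Write $E_1w_k=m_kw_k$ and define
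\begin{align}
 \sM_{jk}&=\|(\CT_W)^j_k(v)\Om\|^2\big/\,|a_1(\la_1)\cdots a_1(\la_n)|^2,\\
 \sN_{jk}&=m_k(m_k-n+t)\delta_{jk}
 +\sum_{\be>1}|\langle w_j,E_\be w_k\rangle|^2 .
\end{align}
If $Y$ projects onto $w_j$ and $x=x'=w_k\otimes\Om$, then (\ref{key}) is
the $(j,k)$ entry of
\begin{equation}\label{mn}
 \sN\sM=\sM\sN .
\end{equation}
A component of a symmetric tensor can be read off from the ordered
monomial. Applying (\ref{vac}) to its coefficient from right to left, we
find in the two cases used below that $\sM$ is upper triangular, with
diagonal entries $\prod_i|a_{\al_i}(\la_i)/a_1(\la_i)|^2$. All further
restrictions follow from (\ref{mn}) and $\sM_{jk}\ge0$, with the help of
the next lemma.

\begin{lemma}\label{le:cont}
Let $s\in\CS$, and let $h\not\equiv0$ be holomorphic on $\CC_+$. Suppose
that
\begin{equation}\label{ineq}
 |h(v)|^2\,\bigl|1-|s(v-\ii c/2)|^2\bigr|\le2|t-1|
\end{equation}
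on a dense subset of $\CC_+$. Then $s\in\CS_m$, and $h(v)s(v-\ii c/2)$
has no poles in $\CC_+$.
\end{lemma}
\begin{proof}
If $\la$ approaches a real interval on which $h(\la+\ii c/2)\ne0$, then
$|s(\la)|\to1$. By Schwarz reflection $s$ is holomorphic across the
interval. By (\ref{ineq}) the function $h(v)s(v-\ii c/2)$ is locally
bounded. This removes first its poles off the line $t=1$, and then the
remaining isolated singularities on that line. Division by $h$ shows
that $s$ is meromorphic near $\RR$.
\end{proof}

\begin{lemma}\label{le:spin}
For both types, $r_2\in\CS_*$.
\end{lemma}
\begin{proof}
Consider the gl(2) case provided by corollary \ref{co:pick}. The ratio
of its second to its first parameter is $s(\la)=1/r_2(-\la)$. It
suffices to show that $s\in\CS_*$, and (\ref{pick}) in the gl(2) case
already gives $s\in\CS$.

The non-zero entries of $\sN$ are $\sN_{kk}=(n-k)(t-k)$ and
$\sN_{k,k+1}=(n-k)(k+1)$. The top row of (\ref{mn}) reads
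\begin{equation}\label{row}
 k(t+n-k)\sM_{0k}+n\sM_{1k}=k(n-k+1)\sM_{0,k-1},\qquad k=1,\dots,n.
\end{equation}
Since $\sM_{00}=1$ and all entries are non-negative, the top row of
$\sM$ is locally bounded on $\CC_+$. Equation (\ref{mn}) expresses row
$j+1$ through row $j$ with coefficients linear in $t$. So all rows are
locally bounded, and in particular
\begin{equation}\label{string}
 \sM_{nn}=|s(\la_1)\cdots s(\la_n)|^2
 \quad\text{is locally bounded for }v\in\CC_+ .
\end{equation}
For $n=2$, (\ref{row}) gives $\sM_{12}\le\sM_{01}\le2$, and the $(1,2)$
entry of (\ref{mn}) is $(t-1)\sM_{12}=2(\sM_{11}-\sM_{22})$. This yields
(\ref{ineq}) with $h(v)=s(v+\ii c/2)$. Hence $s\in\CS_m$.

Fix $\xi\in\RR$ and $0<\delta<1/2$. Let $y_1<y_2<\dots$ be the numbers
$\delta,\,1-\delta,\,1+\delta,\,2-\delta,\dots$, so that
$y_q+y_{q+1}=q$. Let $\nu_q$ be the order of the zero of $s$ at
$\xi+\ii cy_q$, which is also the order of the pole at $\xi-\ii cy_q$.
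For $n\ge2$ the string from $\xi-\ii cy_{n-1}$ to $\xi+\ii cy_n$ has $n$
points and its centre lies in $\CC_+$. Thus (\ref{string}) implies
\[
 u_n:=\nu_n-\nu_{n-1}+\dots\pm\nu_1\ge0 .
\]
With $u_0=0$ and $u_1=\nu_1$ we have $\nu_q=u_q+u_{q-1}$. The zeros
under consideration therefore form $u_q$ pairs with heights
$y_q,y_{q+1}$ for each $q$, and these are $q$-pairs.
\end{proof}

It remains to derive the other conditions in (b). Let $\ep=1$,
$s=1/r_1$ and $n=2$. The basis of $W$ is labelled by $11,12,13,23$, and
\[
 \sN=\begin{pmatrix}2t&2&2&0\\0&t-1&0&1\\0&0&t-1&1\\0&0&0&0\end{pmatrix},
 \qquad
 \begin{aligned}\sM_{22}&=|h(v)|^2,\\
 \sM_{33}&=|h(v)s(v-\ii c/2)|^2,\end{aligned}
\]
with $h$ as in theorem \ref{th:unit}. Four entries of (\ref{mn}) are
\begin{align*}
 (t+1)\sM_{01}+2\sM_{11}&=2,&
 (t+1)\sM_{02}+2\sM_{12}+2\sM_{22}&=2,\\
 2t\sM_{03}+2\sM_{13}+2\sM_{23}&=\sM_{01}+\sM_{02},&
 (t-1)\sM_{23}+\sM_{33}&=\sM_{22}.
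\end{align*}
The second gives $|h|\le1$, so that $h$ is holomorphic on $\CC_+$. The
first three give $\sM_{23}\le2$, and then the fourth gives (\ref{ineq}).
By lemma \ref{le:cont} all conditions of theorem \ref{th:unit} are
necessary.

\section{Construction of the unitary representations}
Suppose that $K$ satisfies (\ref{gl}) on a finite dimensional Hilbert
space and acts triangularly on $\Om$. Suppose further that $JK$ is
Hermitian and that $(K-\gamma)^2$ is a scalar for some real $\gamma$.
Then, for real $\xi$,
\begin{equation}\label{lop}
 {\cal L}(\la)=\la-\xi-\ii c/2+\ii c(K-\gamma)
\end{equation}
is unitary, because
$\hat{\cal L}(\la)=\la-\xi-\ii c/2-\ii c(K-\gamma)$.

We use three families of well-known gl(1$|$2) modules. Let $c_1,c_2$ and
$\psi$ be canonical fermions, $\hat n=c_1^\dagger c_1+c_2^\dagger c_2$,
and let $\phi_1,\phi_2$ be canonical bosons. With row index $a$ and
column index $b$ set
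\begin{gather}
 K_{\rm I}=\begin{pmatrix}2\ep y-\hat n&c_b^\dagger\sqrt{2y-\ep\hat n}\\
 \ep\sqrt{2y-\ep\hat n}\;c_a&-c_b^\dagger c_a\end{pmatrix},\\
 K_{\rm II}=\begin{pmatrix}\psi^\dagger\psi&\phi_b^\dagger\psi\\
 \psi^\dagger\phi_a&-\phi_b^\dagger\phi_a\end{pmatrix},\qquad
 K_{\rm III}=\begin{pmatrix}-\psi^\dagger\psi&\psi^\dagger\phi_b\\
 -\phi_a^\dagger\psi&\phi_a^\dagger\phi_b\end{pmatrix}.
\end{gather}
The square roots are needed only for $\hat n=0,1$. The last two matrices
are restricted to the states with $q\ge1$ quanta in total. The canonical
commutation relations give (\ref{gl}) and the quadratic equations
\[
 (K_{\rm I}-2\ep y)(K_{\rm I}+1)=0,\quad
 (K_{\rm II}-1)(K_{\rm II}+q)=0,\quad
 K_{\rm III}(K_{\rm III}-q)=0 .
\]
Taking for $\gamma$ the mean of the two roots, and counting $\Om$ as
even, we obtain the following unitary representations.
\[
\begin{array}{c|c|c|c|c}
 &\text{type}&\Om\ \text{(unnormalized)}&r_1^{-\ep}&r_2\\ \hline
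 {\rm I}&\ep=-1,\ y>0\ \text{ or }\ \ep=1,\ y\ge\frac12
   &|0\rangle&\theta_{\xi,y}&1\\
 {\rm II}&\ep=1&\psi^\dagger(\phi_1^\dagger)^{q-1}|0\rangle
   &\theta_{\xi,q/2}&\theta_{\xi,(q-1)/2}\\
 {\rm III}&\ep=-1&(\phi_2^\dagger)^q|0\rangle&1&\theta_{\xi,q/2}
\end{array}
\]

\begin{lemma}\label{le:compl}
In rows {\rm II} and {\rm III} replace every $\theta_{\xi,y}$ by
$\theta_{\xi,y+\eta}\theta_{\xi,y-\eta}$, where $0<\eta<1/2$. The
resulting ratios belong to a unitary representation of the same type.
\end{lemma}
This representation is the product of two operators (\ref{lop}) at
$\xi\pm\ii c\eta$, with a modified scalar product. The proof is in
appendix A. Non-rational parameters are reached by the following lemma.

\begin{lemma}\label{le:limit}
In a unitary representation the parameters determine the vacuum
expectation values of all products of entries of $\CT$ and $\hat\CT$.

Consider a sequence of unitary representations of type $\ep$ whose
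domains eventually contain each compact subset of $X$. If their
parameters converge locally uniformly on $X$ to functions without zeros,
then the limits are the parameters of a unitary representation of type
$\ep$.
\end{lemma}
\begin{proof}
Put $R=1+\ii cP/(\la-\mu)$. Besides (\ref{rtt}) we have, by
(\ref{unit}),
\[
 \hat\CT_2(\mu)R\,\CT_1(\la)=\CT_1(\la)R\,\hat\CT_2(\mu),\qquad
 R\,\hat\CT_2(\mu)\hat\CT_1(\la)=\hat\CT_1(\la)\hat\CT_2(\mu)R .
\]
Fix $k$ matrices, each equal to $\CT$ or $\hat\CT$, with distinct
arguments $\la_1,\dots,\la_k$. Regard as unknowns the expectation values
of all products containing one entry of each matrix, in any order. They
satisfy the following linear equations.
\begin{itemize}
\item Adjacent factors obey the three exchange relations.
\item The value is zero if the last factor lies below the diagonal or
the first factor lies above it.
\item If the last factor is diagonal, the value is $a_\al(\la_j)$ or
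$\overline{a_\al(\la_j^*)}$ times an expectation value of $k-1$ factors.
\end{itemize}
The coefficient matrix of this system does not depend on the
representation and is a polynomial in the $1/(\la_i-\la_j)$. If these
are set to zero, the factors supercommute. Any factor can then be moved
to either end, and the homogeneous system has only the zero solution.
The coefficient matrix is therefore injective for widely separated
$\la_j$, and it has a rational left inverse.

By induction on $k$, each expectation value $F$ satisfies an identity
$QF=Z$. Here $Q\ne0$ is a polynomial in the $\la_j$, and $Z$ is a
polynomial in the $\la_j$, $a_\al(\la_j)$ and
$\overline{a_\al(\la_j^*)}$. Neither polynomial depends on the
representation. By Hartogs' theorem $F$ is holomorphic. This proves the
first claim.

Along the sequence, $QF$ converges locally uniformly on $X^k$. Every
point of $X^k$ is the centre of a small disc, in a suitable complex
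line, on whose boundary $Q\ne0$. Cauchy's formula on this disc and on
its small translates shows that $F$ converges locally uniformly as well.

The limits define a positive functional $\omega$ on the free
$*$-algebra generated by the symbols $\CT^\al_\be(\la)$, $\la\in X$. It
vanishes on odd elements and on the two-sided ideal defined by
(\ref{rtt}) and (\ref{unit}). It also vanishes on the left ideal that
expresses the triangular action of $\CT$ and $\hat\CT$. The quotient of
the algebra by the null space of $\omega(x^\dagger y)$, with $\Om$ the
class of $1$, is the required representation.
\end{proof}

The first part of the lemma gives the uniqueness statement of theorem
\ref{th:unit}.

For existence, take finite products of the above representations and of
unitary diagonal matrices, and divide each product by its polynomial
parameter $a_2$. Every zero of this polynomial is a pole of $r_1(\la)$
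or a zero of $r_2(\la-\ii c/2)$. If these two functions converge locally
uniformly on $X$ to the prescribed ones, the singular points therefore
leave each compact subset of $X$, and lemma \ref{le:limit} applies. So
it suffices to approximate $r_1$ and $r_2$. Exponential factors are
obtained from
\begin{equation}\label{exp}
 \lim_{y\to\infty}\bigl(-\theta_{0,y}(\la)\bigr)^{\lfloor\tau cy/2\rfloor}
 =e^{\ii\tau\la}.
\end{equation}

\emph{Case} (a). Family III, lemma \ref{le:compl}, (\ref{blaschke}) and
(\ref{exp}) approximate any $r_2\in\CS_*$ without affecting $r_1$. In
view of family I it remains to approximate $r_1\in\CS$ by finite
products of factors $\theta_{\xi,y}$ and a phase.

We may assume that $r_1$ is not a constant phase. Then
$\varphi=\ii(1+r_1)/(1-r_1)$ has a Nevanlinna representation
\[
 \varphi(\la)=\varphi_0+\int_{\RR\cup\{\infty\}}
 \frac{1+\xi\la}{\xi-\la}\,d\nu(\xi),\qquad\la\notin\RR,
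\]
with $\varphi_0$ real and $\nu$ a finite positive measure. On $X\cap\RR$
the function $\varphi$ is meromorphic and real, so there $\nu$ consists
of isolated atoms. Keep the first $n$ of them. Approximate the part of
$\nu$ on the compact set $(\RR\cup\{\infty\})\setminus X$ weakly by
finitely supported positive measures on that set. This gives rational
functions $\varphi_n$ with $\varphi_n-\varphi\to0$ locally uniformly on
$X$. The functions $(\varphi_n-\ii)/(\varphi_n+\ii)$ are rational
members of $\CS$, hence finite products of the required form. They
converge to $r_1$, because $1/(\varphi+\ii)=(1-r_1)/2\ii$ is locally
bounded on $X$.

\emph{Case} (b). Realize each single zero and each pair of zeros of
$r_2$ by family II or by lemma \ref{le:compl}. This supplies the same
zeros, shifted by $\ii c/2$, to $s$. They are indeed zeros of $s$, since
$h$ is holomorphic.

Let $\nu'(y)$ be the multiplicity of $\xi+\ii cy$ among the remaining
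zeros of $s$. For $0<\eta<1/2$ the order of $h(v)s(v-\ii c/2)$ at
$\xi+\ii c\eta$ is $\nu'(\frac12+\eta)-\nu'(\frac12-\eta)$, which is
non-negative by assumption. The remaining zeros thus split into
$1$-pairs and single zeros of height at least $1/2$. The former are
realized by lemma \ref{le:compl} with $q=1$, the latter by family I.
Neither changes $r_2$.

Finally, let $\tau_1$ and $\tau_2$ be the exponents of $s$ and $r_2$ in
(\ref{blaschke}). From $|h|\le1$ we get
$|s(\ii y+\ii c/2)|\le e^{-\tau_2y}$, and so $\tau_1\ge\tau_2$. By
(\ref{exp}), family II supplies $e^{\ii\tau_2\la}$ to both functions,
and family I supplies $e^{\ii(\tau_1-\tau_2)\la}$ to $s$. This completes
the proof of theorem \ref{th:unit}.

\section{Connection to the Hubbard model}
Let $U=2c$ be real and non-zero, of either sign. The periodic Hubbard
Hamiltonian is
\begin{equation}
 H=-\sum_{x=1}^L\sum_{a=1}^2
 (c_{x,a}^\dagger c_{x+1,a}+c_{x+1,a}^\dagger c_{x,a})
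 +U\sum_{x=1}^Ln_{x,1}n_{x,2}.
\end{equation}
If $\la=\sin k$, then $z=e^{\ii k}$ solves $z-1/z=2\ii\la$. The
principal solution
\begin{equation}
 z_0(\la)=\ii\la+\sqrt{1-\la^2}
\end{equation}
has cuts along the real half lines $|\la|\ge1$ and corresponds to
$|{\rm Re}\,k|<\pi/2$. By a \emph{branch} we mean any solution $z$ on a
set $X$, continuous or not, such that $X$ contains the negative
imaginary axis near infinity and $z=z_0$ there.

Let $\CH_1$ be the representation with parameters $(z,1,1)$ constructed
in the proof of theorem \ref{th:exist} or, where it applies, of theorem
\ref{th:unit}. It inherits two properties from the finite products used
there. First, $D^a_b(\la)\Om=\delta^a_b\Om$. Second, a linear relation
between vectors $B_{a_1}(\la_1)\cdots B_{a_n}(\la_n)\Om$ holds for each
$n$ separately, since different $n$ belong to different (in the unitary
case, orthogonal) weight spaces. The homogeneous chain
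\begin{equation}\label{chain}
 \CT(\la)=\CT^{(L)}(\la)\cdots\CT^{(1)}(\la)
 \quad\text{on }\CH_1^{\otimes L}
\end{equation}
has the Lieb-Wu parameters $(z^L,1,1)$.

We recall the result of \cite{Go} for these parameters. Let
$\la_1,\dots,\la_N\in X$ with $\la_j-\la_l\ne0,\pm\ii c$ for $j\ne l$,
and write $z(\la_j)=e^{\ii k_j}$. Let $\Pi$ be the ordinary permutation
of two spins, $\check r(\la)=b(\la)-a(\la)\Pi$, $r=\Pi\check r$, and
$T^{(0)}(\la)=r_{0N}(\la-\la_N)\cdots r_{01}(\la-\la_1)$. For
$F\in(\CC^2)^{\otimes N}$ put
\begin{equation}\label{bv}
 \Phi=\bigl(B(\la_1)\otimes\dots\otimes B(\la_N)\bigr)F\,\Om .
\end{equation}
This vector solves the eigenvalue problem of the transfer matrix
${\rm str}\,\CT(\la)$ if $F$ is an eigenvector of
${\rm tr}\,T^{(0)}(\la)$ with
\begin{equation}\label{yang}
 e^{\ii k_jL}\prod_{l\ne j}\frac{a(\la_j-\la_l)}{a(\la_l-\la_j)}\,F
 =(-1)^{N-1}\,{\rm tr}\,T^{(0)}(\la_j)F,\qquad j=1,\dots,N.
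\end{equation}
The second level Bethe vector has these properties if the Lieb-Wu
equations hold,
\begin{equation}
 e^{\ii k_jL}=\prod_{m=1}^M
 \frac{v_m-\sin k_j-\frac{\ii c}2}{v_m-\sin k_j+\frac{\ii c}2},\qquad
 \prod_{j=1}^N\frac{v_m-\sin k_j-\frac{\ii c}2}{v_m-\sin k_j+\frac{\ii c}2}
 =\prod_{l\ne m}\frac{v_m-v_l-\ii c}{v_m-v_l+\ii c}.
\end{equation}

For a permutation $\sigma$ let $S_\sigma$ be the product of matrices
$\check r_{j,j+1}$ that results from reordering with
$B(\la)\otimes B(\mu)=(B(\mu)\otimes B(\la))\check r(\la-\mu)$, so that
$\bigotimes_jB(\la_j)=\bigl(\bigotimes_jB(\la_{\sigma(j)})\bigr)S_\sigma$.
Define
\begin{equation}\label{ampl}
 {\cal A}_\sigma=\prod_{j<l}\frac1{a(\la_{\sigma(l)}-\la_{\sigma(j)})}\;
 S_\sigma F .
\end{equation}

\begin{theorem}\label{th:hub}
{\rm(a)} The rule
\begin{equation}\label{pi}
 \pi\bigl(B_{a_1}(\la_1)\cdots B_{a_n}(\la_n)\Om\bigr)
 =c_{a_1}^\dagger\cdots c_{a_n}^\dagger|0\rangle
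 \qquad(\la_j\text{ distinct})
\end{equation}
defines a linear map from the span of these vectors in $\CH_1$ onto the
four-dimensional space of one Hubbard site.

{\rm(b)} For every $F$ the vector $\Psi=\pi^{\otimes L}\Phi$ is the
coordinate Bethe wave function
\begin{equation}\label{psi}
 \Psi=\sum_{1\le x_1\le\dots\le x_N\le L}2^{-d(x)}
 \sum_\sigma e^{\ii\sum_jk_{\sigma(j)}(L-x_j)}
 (c_{x_1}^\dagger\otimes\dots\otimes c_{x_N}^\dagger)
 {\cal A}_\sigma|0\rangle .
\end{equation}
Here $c_x^\dagger=(c_{x,1}^\dagger,c_{x,2}^\dagger)$, and $d(x)$ counts
the doubly occupied sites. If (\ref{yang}) holds, then
$H\Psi=-2\sum_j\cos k_j\,\Psi$.

{\rm(c)} If $U>0$ and $z=z_0$, then $\CH_1$ and the chain (\ref{chain})
can be chosen unitary of type $\ep=-1$. If $U<0$, no unitary
representation has the parameters $(z_0^L,1,1)$.
\end{theorem}

\begin{proof}
(a) The right hand side of (\ref{pi}) vanishes for $n>2$, so only
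$n=1,2$ must be checked. Write $g(\la,\mu)=\ii c/(\la-\mu)$. From
(\ref{comp}) we get
\begin{align}
 [C^a(\xi),B_b(\la)]_\pm
 &=g(\xi,\la)\bigl(A(\la)D^a_b(\xi)-A(\xi)D^a_b(\la)\bigr),\label{cb}\\
 A(\la)B_d(\mu)\Om&=z(\la)B_d(\mu)\Om
 +g(\la,\mu)\bigl(z(\mu)B_d(\la)-z(\la)B_d(\mu)\bigr)\Om,\label{ab}\\
 D^a_b(\la)B_d(\mu)\Om&=\delta^a_bB_d(\mu)\Om
 +\delta^a_d\,g(\la,\mu)\bigl(B_b(\la)-B_b(\mu)\bigr)\Om .\label{db}
\end{align}
Let $\xi\to-\ii\infty$. Then $z(\xi)\sim2\ii\xi$, and so
$g(\xi,\la)z(\xi)\to-U$. By (\ref{cb}),
$C^a(\xi)B_b(\la)\Om\to U\delta^a_b\Om$. Applying this limit to a linear
relation between vectors $B_b(\la)\Om$ shows that their images satisfy
the same relation. So $\pi$ is well defined for $n=1$.

For $n=2$ we have
\begin{multline*}
 C^a(\xi)B_b(\la)B_d(\mu)\Om=-B_b(\la)C^a(\xi)B_d(\mu)\Om\\
 +g(\xi,\la)A(\la)D^a_b(\xi)B_d(\mu)\Om
 -g(\xi,\la)A(\xi)D^a_b(\la)B_d(\mu)\Om .
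\end{multline*}
By (\ref{cb})--(\ref{db}) the three terms are combinations of vectors
with $n=1$. Their images under $\pi$ tend to
$-U\delta^a_dc_b^\dagger|0\rangle$, $0$ and
$U\delta^a_bc_d^\dagger|0\rangle$, respectively. Hence
\[
 \lim_{\xi\to-\ii\infty}\pi\bigl(C^a(\xi)B_b(\la)B_d(\mu)\Om\bigr)
 =Uc_ac_b^\dagger c_d^\dagger|0\rangle .
\]
If a combination of vectors with $n=2$ vanishes, the same combination of
their images is thus annihilated by $c_1$ and $c_2$. Being a
two-particle state, it is zero.

(b) For $I\subset\{1,\dots,N\}$ let $B_I=\bigotimes_{j\in I}B(\la_j)$,
in increasing order. Let $(I,\bar I)$ denote the permutation that lists
first $I$ and then its complement. In appendix B we show that for
$\CT=\CT'\CT''$ with ${D''}^a_b\Om=\delta^a_b\Om$,
\begin{equation}\label{twosite}
 B_{\{1,\dots,N\}}\Om=\sum_I\prod_{j\in I}\Bigl[a_1'(\la_j)
 \prod_{l\in\bar I}\frac1{a(\la_l-\la_j)}\Bigr]
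 (B''_I\otimes B'_{\bar I})\,S_{(I,\bar I)}\,\Om .
\end{equation}
Splitting off the sites $1,2,\dots$ in turn, we obtain a sum over
ordered partitions,
\[
 \Phi=\sum_{I_1,\dots,I_L}\prod_{x}\prod_{j\in I_x}
 \Bigl[e^{\ii k_j(L-x)}\prod_{y>x}\prod_{l\in I_y}
 \frac1{a(\la_l-\la_j)}\Bigr]
 \bigl(B^{(1)}_{I_1}\otimes\dots\otimes B^{(L)}_{I_L}\bigr)
 S_{(I_1,\dots,I_L)}F\,\Om .
\]
The map $\pi^{\otimes L}$ replaces each $B^{(x)}$ by $c_x^\dagger$.
Terms with some $|I_x|>2$ vanish. For $|I_x|=2$ we use
\[
 (c_x^\dagger\otimes c_x^\dagger)\check r(\la)
 =c_x^\dagger\otimes c_x^\dagger,\qquad
 \frac1{a(\la)}+\frac1{a(-\la)}=2
\]
to write the term as one half of a sum over the two orderings of $I_x$.
This gives (\ref{psi}).

We now use the coordinate Bethe ansatz of Lieb and Wu (see \cite{LiWu}
and, for a full proof, \cite[chapter 3]{Book}), written for the momenta
$-k_j$. It states that a vector of the form (\ref{psi}) satisfies
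$H\Psi=-2\sum_j\cos k_j\,\Psi$ if
\begin{align}
 {\cal A}_{\sigma\circ(j,j+1)}
 &=\frac{\ii c-u\,\Pi_{j,j+1}}{u-\ii c}\,{\cal A}_\sigma,
 \qquad u=\sin k_{\sigma(j)}-\sin k_{\sigma(j+1)},\label{exch}\\
 e^{\ii k_{\sigma(1)}L}{\cal A}_\sigma
 &=(-1)^{N-1}\Pi_{12}\cdots\Pi_{N-1,N}\,
 {\cal A}_{(\sigma(2),\dots,\sigma(N),\sigma(1))}.\label{per}
\end{align}
Equation (\ref{exch}) follows from (\ref{ampl}), since the matrix in it
equals $a(-u)\check r(u)/a(u)$. Insert (\ref{exch}) into (\ref{per}) and
use
\[
 \Pi_{12}\cdots\Pi_{N-1,N}\,\check r_{N-1,N}(\la_1-\la_N)\cdots
 \check r_{12}(\la_1-\la_2)={\rm tr}\,T^{(0)}(\la_1).
\]
For $\sigma={\rm id}$ the result is (\ref{yang}) with $j=1$. For general
$\sigma$ it is (\ref{yang}) with $j=\sigma(1)$, because $S_\sigma$
intertwines ${\rm tr}\,T^{(0)}$ with the transfer matrix whose
inhomogeneities are permuted by $\sigma$.

(c) The principal branch of $\arcsin$ maps $\CC_+$ into $\CC_+$ and
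commutes with complex conjugation. Hence $z_0\in\CS$. For $U>0$ apply
theorem \ref{th:unit}(a) on the set of $\la$ for which neither $\la$ nor
$\la^*$ lies on a cut. For $U<0$ the substitution $\la\to-\la$ makes $c$
positive and turns $r_1$ into $z_0^{-L}$. This function is not in $\CS$,
which excludes $\ep=-1$. Its inverse has branch points and is not in
$\CS_m$, which excludes $\ep=1$.
\end{proof}

\begin{corollary}
For every real $U\ne0$, each Lieb-Wu eigenfunction with
$\sin k_j-\sin k_l\ne0,\pm\ii U/2$ for $j\ne l$ is the image under
$\pi^{\otimes L}$ of an eigenvector of a gl(1$|$2) transfer matrix.
\end{corollary}
\begin{proof}
Choose a branch with $z(\sin k_j)=e^{\ii k_j}$ for all $j$, and apply
theorems \ref{th:exist} and \ref{th:hub}.
\end{proof}

\begin{remark}
Two features of the construction cannot be avoided. First, every
representation with $r_1=z_0^L$ is infinite dimensional, so none acts on
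the Fock space of the Hubbard chain itself. Indeed, applying $C^1(\xi)$
to a linear relation between vectors $B_1(\la_j)\Om$ and using
(\ref{cb}) would show that $r_1(\xi)$ is rational. Second, a branch has
to be chosen. If $\CT$ were a function of $k$, then (\ref{rtt}) at the
points $k$ and $\pi-k$, which have the same sine, would give
$A(k)D^1_1(\pi-k)=A(\pi-k)D^1_1(k)$. On $\Om$ this means
$e^{2\ii kL}=(-1)^L$, which fails for generic $k$.
\end{remark}

\section{Conclusions}
The gl(1$|$2) generalized model exists for all parameters, and theorem
\ref{th:unit} decides when it is unitary. The representation proposed in
\cite{Go} is realized by the chain (\ref{chain}). Its agreement with the
Hubbard model extends from the Bethe ansatz equations to the wave
functions, on and off shell, and is effected by the local substitution
$B_a(\la)\to c_a^\dagger$.

The results have the following limits. The unitary chain contains the
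Bethe vectors with $|{\rm Re}\,k_j|<\pi/2$ and $\sin k_j\in X$. For the
other wave functions we use the representations of theorem
\ref{th:exist}. The map $\pi$ has a kernel, so it does not by itself
transfer norms or form factors to the Hubbard model. Finally, we have
not treated the real forms in which the two odd entries of $J$ differ in
sign.

\appendix
\section*{Appendix A: The complementary series}
We prove lemma \ref{le:compl} by the spectral decomposition method of
\cite{KRS}. Let $K$ and $K'$ be two copies of $K_{\rm II}$ or of
$K_{\rm III}$, built from independent oscillators. The operators
\[
 S^+=\psi^\dagger\psi'+\phi_1^\dagger\phi_1'+\phi_2^\dagger\phi_2',
 \qquad S^-=(S^+)^\dagger
\]
generate an su(2) that commutes with $K+K'$. The canonical commutation
relations give, entry by entry,
\begin{align*}
 {\rm II}:&\quad KK'=K-S^+[S^-,K],& K'K&=K+[S^+,K]S^-,\\
 {\rm III}:&\quad K'K=-K+S^+[S^-,K],& KK'&=-K-[S^+,K]S^- .
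\end{align*}
With $\Delta=K-K'$ it follows in both cases that
$[K,K']=-\frac12[S^+S^-,\Delta]$.

On the states with $q$ quanta in each copy, $S^z=0$ and
$S^+S^-=\ell(\ell+1)$, where $\ell=0,\dots,q$ is the spin. The entries
of $\Delta$ are zero components of vector operators. By the
Wigner-Eckart theorem they change $\ell$ by $\pm1$ on this space. Thus
$[K,K']=-\ell\Delta$ on the block from $\ell-1$ to $\ell$, and
$[K,K']=\ell\Delta$ on the block from $\ell$ to $\ell-1$.

Put $u=\la-\xi-\ii c/2$ and
\[
 \CT_\eta(\la)=\bigl(u+\ii c(K-\gamma-\eta)\bigr)
 \bigl(u+\ii c(K'-\gamma+\eta)\bigr).
\]
Its ratios are those stated in the lemma. Since $(K-\gamma)^2$ and
$(K'-\gamma)^2$ are scalars, $\CT_\eta$ is the sum of a polynomial in
$K+K'$ and of $-c^2(\frac12[K,K']+\eta\Delta)$. Let $G$ act on spin
$\ell$ as the number
\[
 G_\ell=\prod_{j=1}^\ell\frac{j+2\eta}{j-2\eta},
\]
which is positive for $0<\eta<1/2$. On both blocks the equation
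$G\CT_\eta=\CT_{-\eta}G$ reduces to
$(\ell-2\eta)G_\ell=(\ell+2\eta)G_{\ell-1}$, so it holds. Moreover,
\[
 J\CT_\eta(\la^*)^\dagger J=\bigl(u-\ii c(K'-\gamma+\eta)\bigr)
 \bigl(u-\ii c(K-\gamma-\eta)\bigr)
\]
is a scalar multiple of $\CT_{-\eta}(\la)^{-1}$ and acts triangularly on
the product of the two vacua. That vector is an eigenvector of $G$, with
$\ell=q-1$ for II and $\ell=q$ for III. Hence $\CT_\eta$ is unitary for
a positive multiple of the scalar product $\langle\cdot,G\,\cdot\rangle$.

\section*{Appendix B: A two-site formula}
Formulae like (\ref{twosite}) go back to Izergin and Korepin
\cite{IzKo}; for gl(1$|$2) see \cite{Fuksa}. We prove the form needed
here by an argument modelled on the factorizing basis of \cite{MaSa}.

Let $\mathbb T_\sigma=\CT_1(\la_{\sigma(1)})\cdots
\CT_N(\la_{\sigma(N)})$. Let $\check R_\sigma$ be the product of
matrices $\check R_{j,j+1}$ for which (\ref{rtt}) gives
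$\check R_\sigma\mathbb T_{\rm id}=\mathbb T_\sigma\check R_\sigma$. It
is well defined by the Yang-Baxter equation and by
$\check R(\la)\check R(-\la)=1$. It preserves the number of factors
$e_1$ and fixes $e_1^{\otimes N}$. On $V_o^{\otimes N}$, where $V_o$ is
the odd part of $V$, it equals $S_\sigma$.

For $|I|=m$ and $w\in V_o^{\otimes(N-m)}$ put
$\iota_Iw=\check R_{(\bar I,I)}^{-1}(w\otimes e_1^{\otimes m})$. Let
$p_I:V^{\otimes N}\to V_o^{\otimes(N-m)}$ apply $\check R_{(I,\bar I)}$
and then take the component in
$e_1^{\otimes m}\otimes V_o^{\otimes(N-m)}$. We claim that
\begin{equation}\label{bi}
 p_I\iota_{I'}=\delta_{II'}\,\chi_I,\qquad
 \chi_I=\prod_{j\in I}\prod_{l\in\bar I}a(\la_l-\la_j).
\end{equation}
The left hand side vanishes if $|I|\ne|I'|$. If $|I|=|I'|$ and
$I\ne I'$, choose $j\in I'\setminus I$. Reordering $I'$ does not change
$\iota_{I'}$, and reordering $\bar I$ changes $p_I$ by an invertible
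factor. We may therefore put $j$ last in both lists. The product of
$\check R$-matrices between the two orderings then leaves the last
tensor factor alone. This factor is $e_1$ and is projected onto $V_o$,
which gives zero. If $I=I'$, each factor $e_1$ has to pass each odd
factor. All $m(N-m)$ matrices $\check R$ must then contribute their term
$aP$, which gives $\chi_I$.

Since $\sum_I2^{N-|I|}=3^N$, equation (\ref{bi}) implies that
$\sum_I\chi_I^{-1}\iota_Ip_I$ is the identity of $V^{\otimes N}$. Insert
it into $\mathbb T_{\rm id}=\mathbb T'_{\rm id}\mathbb T''_{\rm id}$.
The row $e_1^{\otimes N}$ of $\mathbb T_{\rm id}$, restricted to
$V_o^{\otimes N}$, is $B_{\{1,\dots,N\}}$. On the respective vacua the
two factors are
\begin{align*}
 \langle e_1^{\otimes N}|\,\mathbb T'_{\rm id}\,\iota_I\,\Om'
 &=\prod_{j\in I}a_1'(\la_j)\;B'_{\bar I}\,\Om',\\
 p_I\,\mathbb T''_{\rm id}\big|_{V_o^{\otimes N}}\,\Om''
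 &=(-1)^{m(N-m)}(B''_I\otimes1)\,S_{(I,\bar I)}\,\Om'' .
\end{align*}
The sign comes from the super tensor product. It cancels when the odd
operators $B''$ are moved to the left of the $B'$, and (\ref{twosite})
follows.

\end{document}
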